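\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{thm}[mydef]{Theorem}
\newtheorem{conjecture}[mydef]{Conjecture}
\newtheorem{cor}[mydef]{Corollary}
\newtheorem{hypothesis}[mydef]{Hypothesis}
\newtheorem{defin}[mydef]{Definition}
\newtheorem{remark}[mydef]{Remark}
\newtheorem{notation}[mydef]{Notation}
\newtheorem{fact}[mydef]{Fact}

\newcommand{\ba}{\bar{a}}
\newcommand{\bb}{\bar{b}}
\newcommand{\bc}{\bar{c}}
\newcommand{\bd}{\bar{d}}
\newcommand{\be}{\bar{e}}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\cf}[1]{\operatorname{cf}(#1)}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\hanf}[1]{h(#1)}

\title[A short proof of categoricity in universal classes]{Eventual categoricity in universal classes: a short proof}
\author{Claude}
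\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short and elementary proof of a theorem of Vasey:

  \begin{thm}\label{main-thm}
    A universal class whose categoricity cardinals have unbounded cofinalities is categorical in every sufficiently large cardinal.
  \end{thm}

  We fix one countable indiscernible sequence, identify the types realized in a large model with the limits of terms along that sequence, and finish by back and forth. No amalgamation, independence relation, or minimal type is needed. Two brief appendices extend the argument to:

  \begin{thm}\label{strong-thm}
    Suppose that $K$ is a universal class in a vocabulary $L$ and has arbitrarily large models. Put $\kappa := |L| + \aleph_0$. Categoricity of $K$ in one $\lambda > \kappa$ implies its categoricity in every $\mu \ge \min (\lambda, \beth_{(2^\kappa)^+})$.
  \end{thm}
\end{abstract}

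\maketitle

\tableofcontents

\section{Introduction}

By Morley's theorem \cite{morley-cip}, a countable first-order theory is categorical\footnote{\emph{Categorical in $\mu$} means having exactly one model of size $\mu$ up to isomorphism.} either in all uncountable cardinals or in none. Shelah predicted an analog for infinitary logic:

\begin{conjecture}[Open problem D.(3a) in \cite{shelahfobook}]\label{categ-conj}
  For a sentence of $L_{\omega_1, \omega}$ in a countable vocabulary, categoricity holds either in all cardinals $\mu \ge \beth_{\omega_1}$ or in none of them.
\end{conjecture}

His \emph{eventual} categoricity conjecture \cite[N.4.2]{shelahaecbook} makes the same prediction for abstract elementary classes (AECs), with an unspecified threshold depending on the L\"owenheim-Skolem number. We are concerned with universal classes, that is, classes closed under isomorphisms, substructures, and unions of chains. Below, $\kappa$ is the size of the vocabulary plus $\aleph_0$, and $\hanf{\theta} := \beth_{(2^\theta)^+}$.

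Theorem \ref{main-thm} is the main result of Vasey's \cite{univ-1}. The proof there obtains a good frame from Chapter IV of \cite{shelahaecbook}, deduces amalgamation, and then applies orthogonality calculus and the Grossberg-VanDieren categoricity transfer. In \cite{univ-2}, Vasey removed the cofinality assumption and obtained the threshold $\beth_{\hanf{\kappa}}$, using Shelah's structure theory for universal classes. A recent preprint of OpenAI \cite{openai-eventual} gives a proof of the eventual conjecture for all AECs, through a long analysis of finite systems of models.\footnote{Categoricity transfers for general AECs have also been announced by Esp\'indola \cite{espindola}.}

The simplest earlier argument we know of, and the closest to ours, is due to Hyttinen and Kangas. It gives:

\begin{fact}[\cite{hk}]\label{hk-fact}
  A universal class with arbitrarily large models that is categorical in a \emph{regular} $\lambda > \kappa^+$ is categorical in every $\mu \ge \min (\lambda, \hanf{\kappa^+})$.
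\end{fact}

They develop average types, prove that the models with large extensions form an AEC with amalgamation, construct a minimal type, and show that models are generated by bases of the resulting pregeometry. This also yields a description of the models, which we do not recover. Fact \ref{hk-fact} does not directly imply Theorem \ref{main-thm}, where the given cardinals may all be singular.

Our proof bypasses all four of these steps. The model $M$ in the categoricity cardinal is generated by an indiscernible sequence. Let $e_0, e_1, \ldots$ be its first $\omega$ members. Take any model $N \supseteq M$ and any $A \subseteq N$ that contains the $e_n$'s and is smaller than $N$. We show:

\begin{quote}
  The quantifier-free types over $A$ of the elements of $N$ are exactly the limits, as $n \to \infty$, of the types of $t (e_{n + 1}, \ldots, e_{n + k})$, where $t$ ranges over the terms with parameters in $A$.
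\end{quote}

These limits are computed in the substructure generated by $A$ and do not depend on $N$. Hence two extensions of $M$ of equal size are isomorphic by back and forth.

Several ingredients are borrowed. The counting of types in Lemma \ref{count} goes back to \cite{morley-cip}. What we call fullness is the weak saturation of \cite[Lemma 2.9]{hk}, obtained there for regular $\lambda$ by a similar chain construction.\footnote{Our references to \cite{hk} follow the numbering of the arXiv version.} The device of lengthening an indiscernible sequence to size $\lambda$ and then writing a realization as a term is from \cite[Lemma 2.21]{hk}. Extracting indiscernibles by pressing down, and the notion of splitting, are standard tools from \cite{shelahfobook}. Our contribution is the description of types displayed above, which holds in models of any size and makes the remaining machinery unnecessary.

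Theorem \ref{strong-thm} removes regularity from Fact \ref{hk-fact} and lowers the thresholds of \cite{univ-2} and \cite{hk} to $\hanf{\kappa}$. Its proof also gives Conjecture \ref{categ-conj} for universal sentences (Corollary \ref{final-cor}), a case left open in the introduction of \cite{univ-2}. By contrast, \cite{openai-ch} shows under CH that the threshold $\hanf{\kappa}$ fails for some AECs. We treat only universal classes: the extensions of Theorem \ref{main-thm} in \cite{univ-1} to wider families of AECs, such as tame and short AECs with primes, are not reproved here.

Section \ref{indisc-sec} collects the basics on indiscernibles. Section \ref{full-sec} extracts from categoricity the one property of the model of size $\lambda$ that we need. Section \ref{limit-sec} proves the description of types, and Section \ref{transfer-sec} deduces Theorem \ref{main-thm}. Appendices \ref{cof-appendix} and \ref{down-appendix} serve only to prove Theorem \ref{strong-thm} and Corollary \ref{final-cor}.

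No knowledge of AECs is assumed. The proof of Theorem \ref{main-thm} quotes only the compactness theorem, Fodor's lemma, and Morley's theorem on the existence of indiscernibles (Fact \ref{morley-fact}).

\section{Indiscernibles in universal classes}\label{indisc-sec}

\begin{defin}[\cite{sh300}]
  A \emph{universal class} is a class of structures in a fixed finitary vocabulary that is closed under isomorphisms, substructures, and unions of $\subseteq$-increasing chains.
\end{defin}

\begin{hypothesis}
  $K$ is a universal class in the vocabulary $L$, and $\kappa := |L| + \aleph_0$.
\end{hypothesis}

A \emph{model} is a member of $K$, extensions are always taken in $K$, and $K_\mu$ is the class of models $M$ with $\|M\| = \mu$. We write $\cl (A)$ for the substructure generated by $A$. A \emph{term over $A$} is a term $t (x_1, \ldots, x_k)$ with parameters from $A$. There are at most $|A| + \kappa$ of them.

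Tuples are finite, and \emph{type} means complete quantifier-free type of a tuple. Types are therefore unchanged on passing to extensions or substructures. We write $\bb \equiv_A \bc$ if $\bb$ and $\bc$ have the same type over $A$. This is equivalent to having the same type over $\cl (A)$, and also to having the same type over each finite subset of $A$. A \emph{partial isomorphism} is a bijection $f: A \to A'$ preserving quantifier-free formulas. It extends uniquely to an isomorphism $\cl (A) \cong \cl (A')$, also denoted by $f$.

\begin{lem}\label{glue}
  Let $V$ be a nonempty set of variables. Assign to each tuple from $V$ a type over $\emptyset$ that is realized in some model, in such a way that the assigned types agree on their common variables. Then the union of these types is realized in a model.
\end{lem}
\begin{proof}
  By compactness, the union is realized in some $L$-structure, say by the set $X$. Each nonempty finite subset of $X$ generates a copy of a substructure of a model, and so generates a model. An infinite set is the union of a chain of smaller sets. By induction on size, every nonempty subset of $X$ thus generates a model. In particular $\cl (X) \in K$.
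\end{proof}

\begin{defin} \
  \begin{enumerate}
    \item An infinite linearly ordered sequence of distinct elements is \emph{indiscernible over $B$} if its increasing tuples of any given length all have the same type over $B$. We omit $B$ when it is empty.
    \item A sequence $\be = \seq{e_n : n < \omega}$ of distinct elements is \emph{eventually indiscernible over $B$} if for each finite $B_0 \subseteq B$, some final segment of $\be$ is indiscernible over $B_0$.
  \end{enumerate}
\end{defin}

\begin{lem}[Stretching]\label{stretch}
  Suppose that, in some model, $\be$ is eventually indiscernible over $B$. Let $J$ be an infinite linear order. Then some model extending $\cl (B)$ contains a sequence $\seq{d_j : j \in J}$, indiscernible over $B$, such that for all $j_1 < \ldots < j_k$ and all finite $B_0 \subseteq B$,
  $$
  (d_{j_1}, \ldots, d_{j_k}) \equiv_{B_0} (e_{n + 1}, \ldots, e_{n + k}) \quad \text{for all large } n.
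  $$
\end{lem}
\begin{proof}
  For $\bb$ from $B$, assign to $(\bb, d_{j_1}, \ldots, d_{j_k})$ the eventual type of $(\bb, e_{n + 1}, \ldots, e_{n + k})$. These types agree on common variables by eventual indiscernibility, so Lemma \ref{glue} applies.
\end{proof}

We call this \emph{stretching $\be$ along $J$ over $B$}. The proof of Lemma \ref{glue} also shows that $K$ is the class of structures omitting every type that is not realized in $K$. Morley's omitting types theorem therefore applies to $K$:

\begin{fact}[\cite{morley-omit}; see also {\cite[VII.5]{shelahfobook}} and \cite{kei71}]\label{morley-fact}
  If for each $\chi < \hanf{\kappa}$ there is a model of size at least $\chi$, then some model contains an indiscernible sequence of order type $\omega$. If $L$ is countable and $K$ is axiomatized by a sentence of $L_{\omega_1, \omega}$, then $\hanf{\kappa}$ may be replaced by $\beth_{\omega_1}$.
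\end{fact}

\section{Fullness from categoricity}\label{full-sec}

From now on we assume:

\begin{hypothesis}\label{categ-hyp}
  $K$ has arbitrarily large models and is categorical in $\lambda > \kappa$.
\end{hypothesis}

\begin{lem}\label{count}
  Every $M \in K_\lambda$ is generated by an indiscernible sequence $\seq{a_i : i < \lambda}$. Consequently, $M$ realizes at most $|A| + \kappa$ types over any $A \subseteq M$.
\end{lem}
\begin{proof}
  Stretch the sequence of Fact \ref{morley-fact} along $\lambda$. The result generates a model of size $\lambda$, which by categoricity is isomorphic to $M$.

  Given $A$, choose $S \subseteq \lambda$ with $|S| \le |A| + \aleph_0$ and $A \subseteq \cl \{a_i : i \in S\}$. Every tuple from $M$ has the form $\bar{t} (a_{i_1}, \ldots, a_{i_k})$ with $i_1 < \ldots < i_k$. Its type over $A$ is determined by the terms $\bar{t}$ and the position of each $i_\ell$ relative to $S$. That position is determined by the least member of $S$ that is $\ge i_\ell$, if any, and by whether it equals $i_\ell$. This leaves at most $|A| + \kappa$ possibilities.
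\end{proof}

\begin{defin}
  A model $M$ is \emph{full over} $A \subseteq M$ if it realizes every type over $A$ that is realized in an extension of $M$.
\end{defin}

If $M$ is full over $A$, then every extension of $M$ is full over every subset of $\cl (A)$.

\begin{lem}\label{chain}
  There are an increasing chain $\seq{M_i : i < \kappa^+}$ in $K_\lambda$ and bijections $g_i: \lambda \to M_i$ such that the union $M^\ast \in K_\lambda$ of the chain is full over $g_i [\alpha]$ for all $i < \kappa^+$ and $\alpha < \lambda$.
\end{lem}
\begin{proof}
  First, if $A \subseteq M \in K_\lambda$ and $|A| < \lambda$, then $M$ has an extension in $K_\lambda$ that is full over $A$. Otherwise we could build a chain in $K_\lambda$ above $M$ of length $(|A| + \kappa)^+ \le \lambda$, adjoining at each successor step a tuple that realizes a new type over $A$. Its union would be in $K_\lambda$ and contradict Lemma \ref{count}.

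  Now given $M_i$, choose any bijection $g_i: \lambda \to M_i$. Apply the previous paragraph $\lambda$ times in succession to get $M_{i + 1} \in K_\lambda$ extending $M_i$ and full over each $g_i [\alpha]$. Take unions at all limit stages.
\end{proof}

\begin{thm}\label{full-thm}
  Every $M \in K_\lambda$ is full over each of its subsets of size at most $\kappa$.
\end{thm}
\begin{proof}[Proof when $\cf{\lambda} > \kappa$]
  By categoricity, we may take $M = M^\ast$. A subset of size at most $\kappa$ is contained in some $M_i$, and then, as $\cf{\lambda} > \kappa$, in some $g_i [\alpha]$.
\end{proof}

This case suffices for Theorem \ref{main-thm}. The other case is proved in Appendix \ref{cof-appendix}.

\section{Types are limits of terms}\label{limit-sec}

\begin{defin}
  We write $u_n \to_A b$ if for every finite $A_0 \subseteq A$, we have $u_n \equiv_{A_0} b$ for all large $n$.
\end{defin}

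\begin{notation}
  Given $\be = \seq{e_n : n < \omega}$ and a term $t (x_1, \ldots, x_k)$ over some set, put $t[n] := t (e_{n + 1}, \ldots, e_{n + k})$.
\end{notation}

\begin{lem}\label{transport}
  Let $f: A \to A'$ be a partial isomorphism, and let $u_n \in \cl (A)$ for $n < \omega$. If $u_n \to_A b$ and $f (u_n) \to_{A'} b'$, then $f$ extends to a partial isomorphism sending $b$ to $b'$.
\end{lem}
\begin{proof}
  For $\ba$ from $A$ and $n$ large, the tuples $(\ba, b)$, $(\ba, u_n)$, $(f (\ba), f (u_n))$, and $(f (\ba), b')$ have the same type.
\end{proof}

\begin{remark}\label{transport-rmk}
  In particular, suppose that $u_n \in \cl (A)$ and $\bc \equiv_A \bc'$. If $u_n \to_{A \bc} b$ and $u_n \to_{A \bc'} b'$, then $\bc b \equiv_A \bc' b'$. To see this, let $f$ fix $A$ and send $\bc$ to $\bc'$.
\end{remark}

The next theorem is the heart of the proof. Note that it places no bound on the size of $A$.

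\begin{thm}\label{limit-thm}
  Suppose that, in some model, $\be$ is eventually indiscernible over $A \cup \{b\}$. Then $t[n] \to_A b$ for some term $t$ over $A$.
\end{thm}
\begin{proof}
  Stretch $\be$ along $\lambda$ over $A \cup \{b\}$, obtaining $\seq{d_i : i < \lambda}$. For a term $t$ over $A$, put $t^\ast := t (d_1, \ldots, d_k)$. Then $t[n] \to_A t^\ast$, so it is enough to find $t$ with $t^\ast \equiv_A b$.

  Suppose there is none. For each $t$, choose a finite $F_t \subseteq A$ with $t^\ast \not\equiv_{F_t} b$. Closing off in $\omega$ steps, find $A_0 \subseteq A$ of size at most $\kappa$ such that $F_t \subseteq A_0$ for every term $t$ over $A_0$. The model $\cl (A_0 \cup \{d_i : i < \lambda\})$ has size $\lambda$, so by Theorem \ref{full-thm} it contains some $b' \equiv_{A_0} b$. Write $b' = t (d_{i_1}, \ldots, d_{i_k})$, with $t$ over $A_0$ and $i_1 < \ldots < i_k$. By indiscernibility, $t^\ast \equiv_{A_0} b' \equiv_{A_0} b$. This contradicts $F_t \subseteq A_0$.
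\end{proof}

We obtain the converse by applying Theorem \ref{limit-thm} twice, to two different sequences.

\begin{thm}\label{realize-thm}
  Let $N$ be a model and let $\be$ be a sequence in $N$ that is eventually indiscernible over $N$. Suppose that $A \subseteq N$ contains $\be$ and that $|A| + \kappa < \|N\|$. Then for every term $t$ over $A$, there is $b \in N$ with $t[n] \to_A b$.
\end{thm}
\begin{proof} \

  \underline{Claim}: $N$ contains a sequence $\seq{c_i : i < \omega}$ indiscernible over $A$.

  \underline{Proof of Claim}: Let $\theta := (|A| + \kappa)^+$. Choose distinct $b_\alpha \in N$ for $\alpha < \theta$, and put $A_\alpha := A \cup \{b_\beta : \beta < \alpha\}$. Theorem \ref{limit-thm} gives terms $s_\alpha$ over $A_\alpha$ with $s_\alpha [n] \to_{A_\alpha} b_\alpha$. If $\alpha$ is a limit ordinal, then $s_\alpha$ is over $A_\beta$ for some $\beta < \alpha$. By Fodor's lemma, one $\beta$ works for $\theta$ many $\alpha$. As there are fewer than $\theta$ terms over $A_\beta$, there are $\beta < \alpha_0 < \alpha_1 < \ldots$ such that all the $s_{\alpha_i}$ are the same term $s$ over $A_\beta$.

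  Put $c_i := b_{\alpha_i}$. Then $s[n] \in \cl (A_\beta)$, and $s[n] \to_{A_\beta c_0 \ldots c_{i - 1}} c_i$ for each $i$. By Remark \ref{transport-rmk} and induction on $m$, all increasing $m$-tuples of the $c_i$'s have the same type over $A_\beta$, hence over $A$. $\dagger_{\text{Claim}}$

  Stretch $\be$ along $\omega$ over $N$, and put $b^\ast := t (d_1, \ldots, d_k)$. Thus $b^\ast$ lies in an extension of $N$ and $t[n] \to_N b^\ast$. Since $t[n] \in \cl (A)$, Remark \ref{transport-rmk} with $b = b' = b^\ast$ shows that $\seq{c_i : i < \omega}$ is indiscernible over $A \cup \{b^\ast\}$. Applying Theorem \ref{limit-thm} to this sequence, we get a term $r$ over $A$ such that
  $$
  r (c_{n + 1}, \ldots, c_{n + m}) \to_A b^\ast.
  $$
  The elements on the left are in $N$ and all have the same type over $A$. So $b := r (c_1, \ldots, c_m)$ satisfies $b \equiv_A b^\ast$, and therefore $t[n] \to_A b$.
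\end{proof}

\section{Categoricity transfer in universal classes}\label{transfer-sec}

\begin{lem}\label{iso-lem}
  Let $\mu > \kappa$ and let $N_1, N_2 \in K_\mu$ have a common substructure containing $\be$. If $\be$ is eventually indiscernible over $N_1$ and over $N_2$, then $N_1 \cong N_2$.
\end{lem}
\begin{proof}
  We go back and forth for $\mu$ steps, starting from the identity on $\be$ and taking unions at limits. By symmetry, it suffices to extend a partial isomorphism $f: A_1 \to A_2$ to a given $b \in N_1$, where $A_\ell \subseteq N_\ell$, $|A_1| < \mu$, and $f$ fixes each $e_n$.

  By Theorem \ref{limit-thm}, $t[n] \to_{A_1} b$ for some term $t$ over $A_1$. Apply $f$ to the parameters of $t$ to get a term $t'$ over $A_2$, so that $f (t[n]) = t'[n]$. By Theorem \ref{realize-thm}, there is $b' \in N_2$ with $t'[n] \to_{A_2} b'$. By Lemma \ref{transport}, we can send $b$ to $b'$.
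\end{proof}

\begin{thm}\label{up-thm}
  $K$ is categorical in every $\mu \ge \lambda$.
\end{thm}
\begin{proof}
  Let $M \in K_\lambda$ be generated by the indiscernible sequence $\seq{a_i : i < \lambda}$, and let $\be := \seq{a_n : n < \omega}$.

  We check that $\be$ is eventually indiscernible over any model $N \supseteq M$. Let $\bc$ be a tuple from $N$. By Theorem \ref{full-thm}, there is $\bc'$ in $M$ with the same type as $\bc$ over $\be$. Choose a finite $S \subseteq \lambda$ such that $\bc'$ lies in $\cl \{a_i : i \in S\}$. A final segment of $\be$ that starts above $S \cap \omega$ is indiscernible over $\{a_i : i \in S\}$. It is therefore indiscernible over $\bc'$, and so over $\bc$.

  Every model of size $\mu$ has a substructure of size $\lambda$, so by categoricity it is isomorphic to an extension of $M$. By Lemma \ref{iso-lem}, any two such models are isomorphic. One exists, because $K$ has arbitrarily large models and is closed under substructures.
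\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}]
  The assumption gives arbitrarily large models and a categoricity cardinal $\lambda$ with $\cf{\lambda} > \kappa$. Theorem \ref{up-thm} applies to this $\lambda$.
\end{proof}

\appendix

\section{Categoricity in a cardinal of small cofinality}\label{cof-appendix}

We keep Hypothesis \ref{categ-hyp} and finish the proof of Theorem \ref{full-thm}. This was the only place where the cofinality of $\lambda$ mattered, so Sections \ref{limit-sec} and \ref{transfer-sec} will then hold for any $\lambda > \kappa$. The idea is that an automorphism can move any small set into one of the sets $g_i [\alpha]$. We first recall a classical argument (compare \cite[Lemma 2.4]{hk}).

\begin{lem}\label{sym}
  Let $M \in K_\lambda$ be generated by the indiscernible sequence $X = \seq{a_i : i < \lambda}$. Then every permutation of $X$ extends to an automorphism of $M$.
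\end{lem}
\begin{proof}
  It suffices to show that the type of an increasing tuple is invariant under permutations, and for this it suffices to consider adjacent transpositions. So suppose that a quantifier-free formula $\varphi (\bar{u}, y, z, \bar{v})$ holds of increasing tuples but fails when their entries at $y$ and $z$ are exchanged.

  Let $\sigma \le \kappa$ be the least cardinal with $2^\sigma > \kappa$. Choose $E \subseteq {}^{\sigma} \{0, 2\}$ of size $\kappa^+$. Let $D$ consist of the sequences of length $\sigma$ formed by a member of ${}^{<\sigma} \{0, 2\}$ followed by $1$'s, and order $J := D \cup E$ lexicographically. Then $|D| \le \kappa$, and there is a point of $D$ between any two points of $E$.

  Stretch $\seq{a_n : n < \omega}$ along $\omega + J + \lambda$. The resulting $d_j$'s generate a model of size $\lambda$. Fix increasing tuples $\bb$ and $\bc$, of the lengths of $\bar{u}$ and $\bar{v}$, from the first and last blocks respectively. If $j < i < j'$ with $j, j' \in E$ and $i \in D$, then $\varphi (\bb, y, d_i, \bc)$ holds of $d_j$ and fails of $d_{j'}$. We thus have $\kappa^+$ types over $\bb \bc \cup \{d_i : i \in D\}$, contradicting Lemma \ref{count}.
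\end{proof}

\begin{proof}[Proof of Theorem \ref{full-thm} when $\cf{\lambda} \le \kappa$]
  Here $\lambda$ is singular, so $\lambda > \kappa^+$. Take $M_i$, $g_i$, and $M^\ast$ from Lemma \ref{chain}, and let $X$ be an indiscernible sequence of order type $\lambda$ generating $M^\ast$. As $\lambda > \kappa^+$, some $M_i$ contains more than $\kappa$ members of $X$. Hence some $g_i [\alpha]$ with $\alpha < \lambda$ contains a set $Y \subseteq X$ of size $\kappa$, and $M^\ast$ is full over $Y$.

  Any $A \subseteq M^\ast$ of size at most $\kappa$ is contained in $\cl (Y')$ for some $Y' \subseteq X$ of size $\kappa$. By Lemma \ref{sym}, an automorphism of $M^\ast$ maps $Y$ onto $Y'$. So $M^\ast$ is full over $Y'$, and therefore over $A$. Categoricity gives the same for every $M \in K_\lambda$.
\end{proof}

\section{Categoricity down to the Hanf number}\label{down-appendix}

We still assume Hypothesis \ref{categ-hyp}. Let $H := \hanf{\kappa}$. If $L$ is countable and $K$ is axiomatized by a sentence of $L_{\omega_1, \omega}$, we may instead take $H := \beth_{\omega_1}$. In both cases $H$ is a strong limit cardinal of cofinality greater than $\kappa$.

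\begin{defin}
  Let $\varphi$ be a quantifier-free formula and $J$ a linear order. A \emph{$\varphi$-chain} indexed by $J$ consists of an element $b$ and tuples $\bc_j, \bd_j$ ($j \in J$) in a model, such that for each $j \in J$:
  \begin{enumerate}
    \item $\bc_j$ and $\bd_j$ have the same type over $\bigcup_{i < j} \bc_i \bd_i$.
    \item $\varphi (b, \bc_j) \land \neg \varphi (b, \bd_j)$ holds.
  \end{enumerate}
\end{defin}

The $\bc_j$'s are distinct: if $i < j$ and $\bc_j = \bc_i$, then (1) gives $\bd_j = \bc_j$, contradicting (2).

\begin{lem}\label{no-chain}
  There is a cardinal $\chi$ with $\kappa \le \chi < H$ such that for no $\varphi$ is there a $\varphi$-chain of length $\chi$.
\end{lem}
\begin{proof}
  Suppose not. As $\cf{H} > \kappa$, there is a single $\varphi$ with $\varphi$-chains of all lengths below $H$. Let $K'$ be the class of expansions of models by a linear order, a constant $b$, and finitely many unary functions $j \mapsto \bc_j \bd_j$, which together form a $\varphi$-chain indexed by the whole universe. These requirements are universal first-order axioms, so $K'$ is a universal class.

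  A $\varphi$-chain whose length is a cardinal $\chi \ge \kappa$ generates a model of size $\chi$, which can be expanded to a member of $K'$. By Fact \ref{morley-fact}, some member of $K'$ contains an indiscernible sequence. This sequence is strictly monotone in the new order. Stretching it in $K'$ along $\lambda + \omega$ or its reverse, we obtain a $\varphi$-chain indexed by $\lambda + \omega$.

  Let $M \in K_\lambda$ be generated by the tuples $\bc_j \bd_j$ of this chain. By Theorem \ref{full-thm}, some $b' \in M$ has the same type as $b$ over the countable set $\bigcup_{j \ge \lambda} \bc_j \bd_j$. For some $j$ with $\lambda \le j < \lambda + \omega$, we have $b' \in \cl (\bigcup_{i < j} \bc_i \bd_i)$. Then $\bc_j \equiv_{b'} \bd_j$, although $\varphi (b', \bc_j) \land \neg \varphi (b', \bd_j)$ holds. This is a contradiction.
\end{proof}

\begin{lem}\label{nmm}
  Every model $N$ of size at least $H$ has a proper extension.
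\end{lem}
\begin{proof}
  Take $\chi$ from Lemma \ref{no-chain}. There are at most $2^\chi$ types over a set of size $\chi$. So closing off in $\chi^+$ steps gives $B \subseteq N$ of size at most $2^\chi$ such that, for each $E \subseteq B$ of size at most $\chi$, every type over $E$ realized in $N$ is realized in $B$. Since $2^\chi < H$, we can pick $b \in N \setminus B$.

  There is $E \subseteq B$ of size at most $\chi$ such that $\bc \equiv_E \bd$ implies $\bc \equiv_b \bd$ for all tuples $\bc, \bd$ from $B$. Otherwise we could inductively choose $\bc_j, \bd_j$ in $B$ for $j < \chi^+$, with the same type over all earlier choices but different types over $b$. One formula $\varphi$ would witness the difference $\chi^+$ times, giving a $\varphi$-chain of length $\chi$.

  Let $y$ be a new variable. For each tuple $\ba$ from $N$, choose $\ba'$ in $B$ with $\ba' \equiv_E \ba$, and assign to $(y, \ba)$ the type of $(b, \ba')$. By the choice of $E$, this type does not depend on the choice of $\ba'$. Hence the assigned types agree on common variables. Their union contains the quantifier-free diagram of $N$ and, as $b \notin B$, the formulas $y \neq a$ for all $a \in N$. Lemma \ref{glue} now gives a proper extension of $N$.
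\end{proof}

\begin{thm}\label{down-thm}
  $K$ is categorical in every $\mu$ with $H \le \mu < \lambda$.
\end{thm}
\begin{proof}
  Let $M \in K_\lambda$ be generated by the indiscernible sequence $X$ of order type $\lambda$. It has a substructure of size $\mu$, so only uniqueness needs proof. Let $N_1, N_2 \in K_\mu$. Using Lemma \ref{nmm} to adjoin $\lambda$ new generators one at a time, we can extend each $N_\ell$ to a model of size $\lambda$. By categoricity, we may assume that $N_1, N_2 \subseteq M$.

  Fix $\ell \in \{1, 2\}$ and write $\kappa^+$ distinct elements of $N_\ell$ as terms in $X$. As in \cite[Lemma 2.6]{hk}, the pigeonhole principle and the $\Delta$-system lemma give distinct elements $e_n = t (\ba, \bb_n)$ of $N_\ell$, for $n < \omega$, where $\ba, \bb_0, \bb_1, \ldots$ are pairwise disjoint tuples of distinct members of $X$. A finite subset of $M$ lies in the closure of a finite subset of $X$, and the latter meets only finitely many $\bb_n$. By Lemma \ref{sym}, $\be$ is therefore eventually indiscernible over $M$.

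  Lemma \ref{iso-lem} now gives $N_\ell \cong \cl (N_1 \cup N_2)$. This holds for both values of $\ell$, so $N_1 \cong N_2$.
\end{proof}

Theorems \ref{up-thm} and \ref{down-thm} together prove Theorem \ref{strong-thm}. In the last statement we drop Hypothesis \ref{categ-hyp}.

\begin{cor}\label{final-cor}
  A universal class categorical in one $\lambda \ge \hanf{\kappa}$ is categorical in all $\mu \ge \hanf{\kappa}$. Moreover, Conjecture \ref{categ-conj} holds for every sentence whose models form a universal class.
\end{cor}
\begin{proof}
  In both cases there is a model of size at least $H$, so Fact \ref{morley-fact} and stretching give arbitrarily large models. Hypothesis \ref{categ-hyp} thus holds, and Theorems \ref{up-thm} and \ref{down-thm} apply.
\end{proof}

\end{document}
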